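\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\def\BR{\mathbb{R}}
\def\cH{\mathcal{H}}
\newtheorem{thm}{Theorem}
\newtheorem{lma}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\step}[1]{\begin{center}\emph{#1}\end{center}}

\begin{document}

\title{Pareto optimal contracts for information under convex costs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An agent with limited liability and limited capacity privately acquires information for a principal. Clark and Reggiani (2021) split the optimal contract into a piece rate, a state-dependent transfer and a distortion, assuming a smooth and strictly convex cost and an experiment with full support. We show: 1) when output is positive, the decomposition holds for every Pareto optimal contract, every capacity and every convex cost, smooth or not; when output can vanish it holds under one further condition, which cannot be dropped; 2) with three or more states and decisions, mutual information is the only cost for which the distortion is always a decision-dependent transfer, both among regular posterior separable costs and among analytic costs with no separability; 3) if the piece rate may adjust, and there are at least four decisions and at least as many states, the analytic costs with this property are exactly the increasing convex functions of mutual information; and 4) contrary to earlier claims, more capacity can lower the piece rate from one to nearly zero.
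\end{abstract}

\section{Introduction}

A principal leaves a decision to an agent who can investigate before deciding. She sees the decision $d$ and, later, the state $\theta$, but never the investigation. His pay must lie between zero and output $y(d,\theta)$.

Think of a bank and a loan officer. The officer cannot be made to cover the loss on a bad loan, so a share of profit comes with free insurance. The bank has to decide how to charge for it.

\citet{CR} propose the answer
\[
b(d,\theta)=\alpha y(d,\theta)-\beta(\theta)-\gamma(d,\theta),
\]
where the distortion $\gamma$ is computed from the Hessian of the cost of information and the shadow prices of the liability limits. They add that the piece rate $\alpha$ rises with the agent's capacity, and that $\gamma$ reduces to a function of $d$ exactly when the cost is mutual information.

This paper determines how far these statements extend. Our main result, Proposition~\ref{main}, gives the decomposition for every Pareto optimal contract under an arbitrary convex cost, subject to one condition that is automatic when output is positive. Decisions may go unused, the Hessian may be singular or fail to exist, and capacity may bind. Under mutual information no condition is needed, and the charge for each decision is the actuarially fair premium for the insurance that the liability limits provide (Proposition~\ref{shannon}). Proposition~\ref{iff} recovers the cost function from the shape of optimal contracts. Proposition~\ref{capacity} disproves the comparative static in capacity.

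\paragraph{Related literature}

The closest work is \citet{CR}, whose model we use and to whom the decomposition and the formula for $\gamma$ are due. Their Proposition~3 assumes slack capacity, positive probability on every decision in every state, and a strictly convex $C^2$ cost. A cost that respects Blackwell's order is constant on the uninformative experiments and so is never strictly convex; what their proof uses is a positive definite Hessian at the optimum. They treat binding capacity by reducing it to a scaling of output, a reduction developed further in \citet{Clark}. Proposition~\ref{capacity} shows that this reduction can fail, so we argue differently. Their converse for mutual information is an observation about the Hessians of posterior separable costs. Ours starts from globally optimal contracts and also covers non-separable costs.

\citet{STV} and \citet{WZ} find the cheapest contract that induces a given experiment when the cost is posterior separable and payments are bounded below. We use that contract in Sections~\ref{costs} and~\ref{example}. \citet{LW} study delegated investment with an entropy cost. \citet{Carroll19} obtains contracts that exclude some decisions and pay a share of output less a state-dependent transfer on the rest; these are the undistorted case of Proposition~\ref{main}. \citet{Hebert} and \citet{GRS} study agents who choose the distribution of output directly, the former deriving debt from a relative entropy cost. \citet{CDL} characterize mutual information through the choices of a single decision maker.

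We borrow three techniques. Mixing a contract with output to gain control of the agent's response appears in \citet{Carroll15} and \citet{DRT}. The generalized Hessian is due to Mordukhovich \citep[see][]{Mord}, and \citet{YY} use such derivatives for programs with equilibrium constraints. The functional equations in Section~\ref{costs} are of the kind treated by \citet{AD}.

\section{Model}

There are finite sets $D$ of decisions and $\Theta$ of states, with $n=|\Theta|$, a prior $\pi$ with full support, and an output function $y:D\times\Theta\to[0,\infty)$. We call a pair $(d,\theta)$ a \emph{cell}, and view functions of cells as matrices with a row for each decision. A \emph{contract} $b\in\BR^{D\times\Theta}$ is \emph{feasible} if $0\le b\le y$.

Signals are labeled by the decisions they lead to, so an \emph{experiment} is a joint distribution $p$ on $D\times\Theta$ with marginal $\pi$. Its row $p_d$ has mass $p(d)$ and posterior $p(\cdot|d)$. Decision $d$ is \emph{used} if $p(d)>0$. For $S\subseteq D$, let $\Pi_S$ be the set of experiments using only decisions in $S$. Such an experiment is \emph{positive on $S$} if every cell of $S\times\Theta$ has positive probability.

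The \emph{cost} $c:\Pi_D\to[0,\infty]$ is convex, lower semicontinuous, zero on uninformative experiments, and not increased by garbling. Thus merging rows never raises the cost, while permuting rows or splitting a row into proportional parts leaves it unchanged. The agent has \emph{capacity} $k\in(0,\infty]$. A \emph{best response} to $b$ maximizes $b\cdot p-c(p)$ subject to $c(p)\le k$, and $V(b)$ denotes the maximum. The principal receives $(y-b)\cdot p$. \emph{Welfare} is $W(p)=y\cdot p-c(p)$.

A profile $(b,p)$ is \emph{feasible} if $b$ is feasible and $p$ is a best response to it. It is \emph{Pareto optimal} if no feasible profile is better for one party and at least as good for the other.

\paragraph{Removing unused decisions.}
A feasible profile for the problem with decision set $S$ remains feasible for $D$ if the other decisions are paid nothing: merging them into a decision of $S$ does not lower pay or raise cost. Hence a Pareto optimal profile stays Pareto optimal when its unused decisions are deleted.

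\section{Results}

\paragraph{Summary of results}
Every Pareto optimal contract is of one of two kinds. Either it is undistorted on the decisions it induces, or the agent's liability limit binds in every state and the distortion is given by the curvature of the cost. The difficulty is that the principal's problem need not satisfy a constraint qualification. Lemma~\ref{mix} takes the place of one. It shows that a small violation of the agent's liability limit can be repaired at a proportional cost, which bounds the shadow price of that limit.

\paragraph{Curvature of the cost}
Fix a Pareto optimal profile $(b,p)$ and let $S$ be the set of used decisions. We delete the others and set $c=\infty$ off $\Pi_S$. Let $T$ be the space of matrices whose columns sum to zero.

Uninformative experiments cost less than $k$, so the agent's problem has a Lagrange multiplier. That is, $p$ maximizes $b\cdot p'-tc(p')$ for some $t\ge1$, with $t=1$ if $c(p)<k$. Fix such a $t$ and put $\hat b=b/t$. Then $(p,\hat b)$ belongs to the closed set
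\[
G=\{(p',b'):b'\in\partial c(p')\}.
\]
With $N_G$ the normal cone defined in the Appendix, the \emph{generalized Hessian} is the set-valued map
\[
\cH(\phi)=\{z:(z,-\phi)\in N_G(p,\hat b)\}.
\]
We call $c$ \emph{smooth at $p$} if near $p$ it agrees on $\Pi_S$ with a $C^2$ function on $\BR^{S\times\Theta}$, and then write $H$ for the Hessian of that function at $p$.

\begin{lma}\label{hess}
If $z\in\cH(\phi)$, then $\phi\in T$ and $z\cdot\phi\ge0$. If $c$ is smooth at $p$, then also $z\cdot\phi\ge\phi\cdot H\phi\ge0$, and on the support of $p$ the matrix $z-H\phi$ depends only on the state.
\end{lma}

\begin{proof}
Adding a function of the state to $b'$ maps $G$ onto itself. All normals are therefore orthogonal to these directions, so $\phi\in T$. Theorem~\ref{PR} gives $z\cdot\phi\ge0$.

In the smooth case, $(p',b')\mapsto(p',b'-\nabla c(p'))$ is a $C^1$ change of coordinates. Locally it carries $G$ onto the corresponding set $G_0$ for the zero cost, and it carries the normal $(z,-\phi)$ to $(z-H\phi,-\phi)$. Theorem~\ref{PR} for the zero cost gives $z\cdot\phi\ge\phi\cdot H\phi$, which is nonnegative by convexity. If $\psi\in T$ vanishes off the support of $p$, then from any nearby point of $G_0$ one can move in the directions $(\pm\psi,0)$ and stay in $G_0$. So $z-H\phi$ is orthogonal to every such $\psi$.
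\end{proof}

In a cell with zero output the two liability limits coincide. For such cells we need the following condition.
\begin{itemize}
\item[(Z)] If $\phi\ge0$ wherever $y>0$, and $z\cdot\phi=0$ for some $z\in\cH(\phi)$, then $\phi=0$.
\end{itemize}
A cost is \emph{posterior separable} if $c(p)=\sum_dh(p_d)-h(\pi)$ for a convex $h$ on $\BR^\Theta_+$ that is homogeneous of degree one. It is \emph{regular} if $h$ is $C^2$ at strictly positive vectors $x$ and the kernel of its Hessian $K(x)$ is the line through $x$.

\begin{lma}\label{zero}
Condition (Z) holds in each of these cases:
(i) $y>0$ on $S\times\Theta$;
(ii) $c$ is smooth at $p$ and $H$ is positive definite on $T$;
(iii) $c$ is regular posterior separable, $p$ is positive on $S$, and $y\cdot p>0$.
\end{lma}

\begin{proof}
Cases (i) and (ii) follow from Lemma~\ref{hess}, since the only nonnegative element of $T$ is zero. In case (iii), $\phi\cdot H\phi=0$ makes each row $\phi_d$ a multiple of $p_d$. If $\phi\ne0$, one of the multiples is negative, so that row $d$ has zero output and zero pay. Merge $d$ into any other used decision. The agent is no worse off, so this is again a best response, and by Pareto optimality welfare does not rise. Hence the other decision has the same posterior as $d$ and zero expected output. Thus $y\cdot p=0$.
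\end{proof}

\paragraph{Relaxing the liability limit}
Let $\bar y=\max y$.

\begin{lma}\label{mix}
Let $\rho\ge0$, let $-\rho y\le b'\le y$, and let $p'$ be a best response to $b'$. Then
\[
W(p')\le W(p)\qquad\text{or}\qquad(y-b')\cdot p'-\rho\bar y\le(y-b)\cdot p.
\]
\end{lma}

\begin{proof}
The contracts $b_s=(1-s)b'+sy$ are feasible for $s\in[s_0,1]$, where $s_0=\rho/(1+\rho)$. Under $b_s$ the agent maximizes $1-s$ times his objective under $b'$ plus $sW$. Since $p'$ maximizes the first term, $b_s$ has a best response $p_s$ with $W(p_s)\ge W(p')$. Also $V(b_s)$ is continuous in $s$, with
\[
V(b_{s_0})\le V(b')+\rho\bar y,\qquad V(b_1)\ge W(p)\ge V(b).
\]
Suppose both inequalities of the lemma fail. If $V(b_{s_0})\le V(b)$, choose $s$ with $V(b_s)=V(b)$. Then $(b_s,p_s)$ gives the agent the same utility as $(b,p)$ and has higher welfare. If $V(b_{s_0})>V(b)$, then $(b_{s_0},p_{s_0})$ is better for the agent and gives the principal at least $W(p')-V(b')-\rho\bar y>(y-b)\cdot p$. Both cases contradict Pareto optimality.
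\end{proof}

\paragraph{The decomposition}

\begin{prop}\label{main}
Let $(b,p)$ be any Pareto optimal profile. Suppose that output is positive or, more generally, that (Z) holds. Then there are numbers $0\le\eta\le\alpha\le1$ and a matrix $\lambda$ such that
\begin{equation}\label{general}
\alpha y-\hat b\in\cH(\eta p-\lambda),\qquad\sum_{d\in S}\lambda(d,\theta)=\eta\pi(\theta)\quad\text{for all }\theta.
\end{equation}
Here $\lambda>0$ only where $b=0$, $\lambda<0$ only where $b=y$, and $\alpha=1$ if $c(p)<k$. Moreover, one of the following holds:
\begin{itemize}
\item $\eta>0$, $\hat b=b$, and in every state some used decision is paid zero;
\item $\eta=0$ and $\lambda=0$.
\end{itemize}
If $c$ is smooth at $p$, there is $\beta:\Theta\to\BR$ such that, on the support of $p$,
\begin{equation}\label{smooth}
\hat b=\alpha y-\beta-\gamma,\qquad\gamma=H(\eta p-\lambda).
\end{equation}
In that case $\alpha>0$ if $p$ is positive on $S$, or if $k$ lies outside a finite set that depends only on $c$.
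\end{prop}

Equation~\eqref{smooth} is the formula of \citet{CR} in joint probabilities, with $\eta$ in place of their $1-\xi$. When $\eta=0$ it reads $b=t\alpha y-t\beta$, an undistorted contract.

\begin{proof}\leavevmode
\step{Step 1: a differentiable substitute for the cost}
Let $c_1$ be the Moreau envelope of $c$ (Theorem~\ref{Moreau}) and put
\[
\tilde c(p',b')=c_1(p'+b')-\tfrac12\|b'\|^2.
\]
This function is $C^1$. At each point of $G$ it equals $c(p')$ and has gradient $(b',0)$.

\step{Step 2: an auxiliary program}
Maximize $\zeta$ over $(p',b',\rho,\zeta)\in G\times[0,\infty)\times\BR$ subject to
\begin{align*}
y\cdot p'-\tilde c(p',b')-W(p)&\ge\zeta,\\
(y-b')\cdot p'-\rho\bar y-(y-b)\cdot p&\ge\zeta,\\
\tilde c(p',b')&\le k,
\end{align*}
together with $-\rho y\le b'\le y$ where $y>0$, and $b'=0$ where $y=0$. By Lemma~\ref{mix} the value is at most zero, so $(p,\hat b,0,0)$ is a solution.

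Apply Theorem~\ref{FJ}. Let $\alpha\ge0$ be the multiplier of the objective and $\xi,\eta,\nu\ge0$ those of the three displayed constraints. Where $y>0$, let $\lambda^+,\lambda^-\ge0$ be the multipliers of the lower and upper bounds. At most one is nonzero in each cell, and we put $\lambda=\lambda^+-\lambda^-$. Where $y=0$, let $\lambda$ be the multiplier of the equality. With $\phi=\eta p-\lambda$, the conditions for $\zeta$, $\rho$ and $(p',b')$ are
\begin{equation}\label{foc}
\alpha=\xi+\eta,\qquad\lambda^+\cdot y\le\eta\bar y,\qquad z:=\alpha(y-\hat b)-\nu\hat b\in\cH(\phi).
\end{equation}

\step{Step 3: the multipliers do not degenerate}
Suppose $\eta=0$. Then $\lambda^+=0$ by \eqref{foc}. So in cells with positive output $\phi=\lambda^-$ is nonnegative, and is nonzero only where $\hat b=y$. In the other cells $z=0$. Hence $z\cdot\phi=-\nu\,\lambda^-\cdot y\le0$. Lemma~\ref{hess} gives $z\cdot\phi=0$, and (Z) gives $\lambda=0$.

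If $\alpha+\nu$ were zero, every multiplier would therefore vanish. So we may normalize $\alpha+\nu=1$. Then \eqref{foc} and $\phi\in T$ give \eqref{general}, and $\alpha=1$ when $c(p)<k$.

If $t>1$, then $b\cdot p\ge c(p)=k>0$. The second displayed constraint is then slack, so $\eta=0$. Thus $\eta>0$ implies $\hat b=b$, and the sign conditions on $\lambda$ follow from complementary slackness. When $\eta>0$, \eqref{general} also shows that each state has a cell with $\lambda>0$, where $b=0$.

Finally, \eqref{smooth} follows from Lemma~\ref{hess}. If $\alpha=0$, then $c(p)=k$ and $\hat b=-\beta$ on the support of $p$. Hence $k$ is the least cost of an experiment supported within that set of cells. This least cost is zero if $p$ is positive on $S$, and there are only finitely many possible supports.
\end{proof}

\section{The distortion under particular costs}\label{costs}

\paragraph{Mutual information}
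Let $I(p)=\sum_{d,\theta}p(d,\theta)\log[p(\theta|d)/\pi(\theta)]$. Call a profile \emph{simple with piece rate $\alpha$} if, on the support of $p$,
\begin{equation}\label{clip}
b=\min\{y,\max\{0,x\}\},\qquad x(d,\theta)=\alpha y(d,\theta)-\beta(\theta)-\hat\gamma(d).
\end{equation}
Here $x$ is the promised payment, and $b-x$ is the agent's net gain from the liability limits.

\begin{prop}\label{shannon}
Let $c=\kappa I$ with $\kappa>0$. For every output function and capacity, every Pareto optimal profile is simple with a positive piece rate. The rate is one if capacity is slack, and it is at most one unless $b=x$ on the support of $p$. The transfers can be chosen so that
\[
\hat\gamma(d)=E_p[b-x\mid d]\quad\text{for each used }d,
\]
and so that $E_p[b-x\mid\theta]$ is nonnegative and the same in every state.
\end{prop}

\begin{proof}
Best responses are positive on the decisions they use \citep{MM}, so $c$ is smooth at $p$. If $y\cdot p=0$, take rate one and zero transfers. Otherwise Lemma~\ref{zero}(iii) applies. Writing $\lambda(d)$ for the row sum of $\lambda$, differentiation gives
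\begin{equation}\label{gammaI}
\gamma(d,\theta)=\kappa\frac{\lambda(d)}{p(d)}-\kappa\frac{\lambda(d,\theta)}{p(d,\theta)}.
\end{equation}
If $\eta=0$, take $x=b=t\alpha y-t\beta$ and $\hat\gamma=0$. If $\eta>0$, take $\hat\gamma(d)=\kappa\lambda(d)/p(d)$. Then $b-x=\kappa\lambda/p$ cell by cell, and the signs of $\lambda$ give \eqref{clip}. The conditional means of $b-x$ are $\hat\gamma(d)$ and $\kappa\eta$.
\end{proof}

\paragraph{Costs that yield decision-dependent transfers}
For the rest of this section $k=\infty$, so the piece rate of Proposition~\ref{main} is one. Say that $c$ \emph{has simple contracts} if, for every output function, each Pareto optimal pair of payoffs is attained by a feasible simple profile with piece rate in $[0,1]$. It \emph{has unit simple contracts} if the rate can always be taken to be one.

Call $c$ \emph{analytic} if it is real analytic on the experiments positive on $D$, and best responses to any contract are positive on the decisions they use. No separability is required. Examples are mutual information, the log-likelihood-ratio costs of \citet{PST} with positive coefficients, and sums of their positive integer powers.

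\begin{prop}\label{iff}\leavevmode
\begin{itemize}
\item[(a)] Let $|D|\ge3$ and $n\ge3$, and let $c$ be regular posterior separable or analytic. Then $c$ has unit simple contracts if and only if $c=\kappa I$ for some $\kappa>0$.
\item[(b)] Let $4\le|D|\le n$, and let $c$ be analytic. Then $c$ has simple contracts if and only if $c=\Phi(I)$ for a strictly increasing convex function $\Phi$.
\end{itemize}
\end{prop}

Three states are needed in (a). With two states, every regular $K(x)$ is a positive multiple, depending on $x$, of the Hessian for entropy. Then \eqref{gammaI} holds with $\kappa$ depending on $d$, and every Pareto optimal profile that is positive on its used decisions is simple with rate one.

The proof rests on two lemmas. Let $p$ be positive on $S$, with $c$ smooth at $p$. Say that $p$ has \emph{pattern} $\sigma:\Theta\to S$ if $\sigma(\theta)$ is the unique minimizer of $\nabla c(p)(\cdot,\theta)$ for each $\theta$. Let $E_\sigma$ be the experiment that takes decision $\sigma(\theta)$ in state $\theta$. Let $C_\sigma$ be the space of matrices on $S\times\Theta$ with zero row and column sums that vanish on the cells $(\sigma(\theta),\theta)$. Put
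\[
u_\psi(p)=\psi\cdot\nabla c(p),\qquad\Gamma_{\sigma,\psi}(p)=\psi\cdot H(p)(p-E_\sigma),
\]
so that $\Gamma_{\sigma,\psi}$ is the derivative of $u_\psi$ in the direction $p-E_\sigma$.

\begin{lma}\label{realize}
Suppose $c$ has simple contracts, $p$ has pattern $\sigma$, and $H(p)$ is positive definite on $T$. Then there is $w\in[0,1]$ such that $w\,\Gamma_{\sigma,\psi}(p)=(1-w)u_\psi(p)$ for all $\psi\in C_\sigma$. With unit simple contracts, $w=1$.
\end{lma}

\begin{proof}
For $p'$ near $p$, let $B(p')$ be $\nabla c(p')$ shifted in each state so as to vanish at $\sigma(\theta)$. This contract induces $p'$ and leaves the agent
\[
R(p')=\nabla c(p')\cdot(p'-E_\sigma)-c(p').
\]
On $S$, any nonnegative contract inducing $p'$ is $B(p')$ plus a nonnegative function of the state. The derivative of $R$ along $\psi\in T$ is $\Gamma_{\sigma,\psi}$.

Take $y=B(p)+1$ on $S$ and $y=0$ elsewhere. For $\varepsilon\in(0,1)$, maximize $W(p')-\varepsilon V(b')$ over the compact set of feasible profiles. Maximizers are Pareto optimal, so one of them, $(b_\varepsilon,p_\varepsilon)$, is simple with some rate $\alpha_\varepsilon$. It uses no decision outside $S$, since merging such a decision into $S$ gives a best response with higher welfare.

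The experiment $p$ is the unique maximizer of $W$ on $\Pi_S$, and $W(p_\varepsilon)\ge W(p)-\varepsilon R(p)$. So $p_\varepsilon\to p$ as $\varepsilon\to0$. Since $B(p')$ is feasible for all $p'$ near $p$, for small $\varepsilon$ we have $b_\varepsilon=B(p_\varepsilon)$, and $p_\varepsilon$ locally maximizes $W-\varepsilon R$. Thus $(y-b_\varepsilon)\cdot\psi=\varepsilon\Gamma_{\sigma,\psi}(p_\varepsilon)$ for $\psi\in T$.

If $\psi\in C_\sigma$, then $0<b_\varepsilon<y$ on the support of $\psi$, and \eqref{clip} gives $b_\varepsilon\cdot\psi=\alpha_\varepsilon y\cdot\psi$. Therefore
\[
\varepsilon\alpha_\varepsilon\Gamma_{\sigma,\psi}(p_\varepsilon)=(1-\alpha_\varepsilon)u_\psi(p_\varepsilon).
\]
Normalize the two coefficients to sum to one and pass to a convergent subsequence.
\end{proof}

Call $m\le|D|$ \emph{nonsingular} if the Hessian is positive definite on $T$ at some experiment positive on $m$ decisions. For an analytic cost this then holds on a dense open set of such experiments.

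\begin{lma}\label{continue}
Let $c$ be analytic.
\begin{itemize}
\item[(i)] For almost every contract, the best response uses a nonsingular number of decisions. Every $m\le\min\{n,|D|\}$ is nonsingular.
\item[(ii)] Let $m=|S|$ be nonsingular, and let $\sigma:\Theta\to S$ take at least two and fewer than $\min\{m,n\}$ values. If $c$ has simple contracts, then $u_\psi\Gamma_{\sigma,\psi'}=u_{\psi'}\Gamma_{\sigma,\psi}$ for all $\psi,\psi'\in C_\sigma$, at every experiment positive on $S$. With unit simple contracts, $\Gamma_{\sigma,\psi}=0$ at every such experiment.
\end{itemize}
\end{lma}

\begin{proof}
(i) By Theorem~\ref{Alex}, at almost every $b$ the best response $p=\nabla V(b)$ satisfies $V(b+v)\le V(b)+p\cdot v+L\|v\|^2$ for some $L>0$ and all small $v$. Taking $v=\phi/(2L)$ gives $c(p+\phi)\ge c(p)+b\cdot\phi+\|\phi\|^2/(4L)$ for small $\phi$. So the Hessian on the used decisions is positive definite. If $|S|\le n$, take a surjection $\tau:\Theta\to S$ and apply this argument on $S$, near a contract that pays a large bonus in the cells $(\tau(\theta),\theta)$. Best responses are then close to $E_\tau$, so they use all of $S$.

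(ii) Let $S'$ consist of the range of $\sigma$ and one more decision of $S$. Since $|S'|\le n$ and $\sigma$ is not constant, Hall's theorem gives a surjection $\tau:\Theta\to S'$ with $\tau(\theta)\ne\sigma(\theta)$ for all $\theta$. On $S'$, take a large multiple of the contract that pays $2$ at $\tau(\theta)$, $0$ at $\sigma(\theta)$, and $1$ elsewhere. A best response is positive on $S'$ and has pattern $\sigma$. Split the extra row proportionally to fill $S$. This duplicates the corresponding row of the gradient, so the pattern is still $\sigma$, and it remains so nearby. Lemma~\ref{realize} gives the identities on a nonempty open set, and analyticity extends them.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{iff}]\leavevmode
\step{Step 1: sufficiency}
For (a), use Proposition~\ref{shannon}. For (b), let $(b,p)$ be Pareto optimal. If $p$ is uninformative it minimizes $c$, so $b$ depends only on the state on the used decisions, and the profile is simple with rate zero. Otherwise $\Phi'>0$, and the Hessian is $\Phi'\nabla^2I+\Phi''\nabla I\,\nabla I^{\mathsf T}$. The proof of Lemma~\ref{zero}(iii) gives (Z), because the posteriors are not all equal. Up to a function of the state, $b=\Phi'\nabla I$. With $\phi=\eta p-\lambda$, equation \eqref{smooth} therefore becomes
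\[
\bigl(1+\Phi''\,(b\cdot\phi)/\Phi'^2\bigr)\,b=y-\beta-\Phi'\nabla^2I\,\phi
\]
for some $\beta$. The signs of $\lambda$ give $b\cdot\phi\ge0$. Divide by the factor on the left and use \eqref{gammaI}.

For necessity it suffices to identify $c$ on positive experiments, since these determine a lower semicontinuous convex function.

\step{Step 2: necessity in (a) for posterior separable costs}
Let $g=\nabla h$, and let $X_\theta$ be the set of interior beliefs $x$ with $g_\theta(x)<g_\theta(\pi)$. We claim that
\begin{equation}\label{column}
K_{i\theta}(x)=K_{j\theta}(x)\qquad\text{for }x\in X_\theta\text{ and }i,j\ne\theta.
\end{equation}
The range of $K(x)$ is $x^\perp$. So there is an open set of beliefs $x'$ with $g_\theta(x')>g_\theta(x)$ and $g_j(x')<g_j(x)$ for all $j\ne\theta$. Each $g_j$ has nonzero differential on the simplex, so we can choose $x'$ with $g_j(x')\ne g_j(\pi)$ for all $j$, and with $x,x',\pi$ linearly independent.

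Consider the experiment with rows $sx$, $s'x'$ and $\pi-sx-s'x'$, where $s'$ is small and fixed and $s\downarrow0$. Its rows are independent, so its Hessian is positive definite on $T$. It has a fixed pattern with $\sigma(\theta)=1$ and $\sigma(j)\in\{2,3\}$ for $j\ne\theta$. There is $\psi\in C_\sigma$ with first row $e_i-e_j$: balance columns $i$ and $j$ in their one remaining permitted cell, and then balance rows $2$ and $3$ in column $\theta$. Lemma~\ref{realize} gives
\[
0=\Gamma_{\sigma,\psi}=-\pi(\theta)\bigl(K_{i\theta}(x)-K_{j\theta}(x)\bigr)/s+O(1),
\]
which proves \eqref{column}.

Write $-\kappa_\theta(x)$ for the common value in \eqref{column}. Since $K(x)x=0$ and $K_{\theta\theta}>0$, on $X_\theta$ we have $\kappa_\theta>0$ and
\[
dg_\theta=\kappa_\theta\,dx_\theta/x_\theta.
\]
If a slice $\{x_\theta=s\}$ contains a point of $X_\theta$, the level set of $g_\theta$ through that point is open and closed in the slice, so it is the whole slice. Thus $X_\theta$ is a union of slices, on which $g_\theta$ and $\kappa_\theta$ depend only on $x_\theta$. Lowering $x_\theta$ lowers $g_\theta$ and so never leaves $X_\theta$. As $\pi$ is a boundary point of $X_\theta$, we get $X_\theta=\{x_\theta<\pi(\theta)\}$.

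Symmetry of $K$ gives $\kappa_i(x_i)=\kappa_j(x_j)$ on $X_i\cap X_j$, where $x_i$ and $x_j$ vary independently because $n\ge3$. So all the $\kappa_\theta$ equal one constant $\kappa$. Write $|x|=\sum_\theta x_\theta$. After subtracting a linear function,
\[
f(x)=h(x)-\kappa\sum_\theta x_\theta\log(x_\theta/|x|)
\]
satisfies $\partial_\theta f=0$ wherever $x_\theta<\pi(\theta)|x|$. By continuity $\nabla f(\pi)=0$, and by homogeneity $f(\pi)=0$. For any strictly positive $x$, follow the path $\max\{x,s\pi\}$, taken coordinatewise, from $s=0$ until it reaches a multiple of $\pi$. Before the endpoint, only coordinates with $\partial_\theta f=0$ move. Hence $f(x)=0$, and $c=\kappa I$.

\step{Step 3: necessity in (a) for analytic costs}
A \emph{rectangle} is a matrix $e_{di}-e_{d'i}-e_{dj}+e_{d'j}$. Let $u^{dd'}_{ij}$ be the derivative of $c$ along it. Rectangles span the directions that preserve both marginals.

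Let $m\ge3$ be nonsingular. Describe an experiment positive on $m$ decisions by the numbers $r_i=\log[p(1,i)/p(2,i)]$ and the matrix $Q$ of rows $3,\dots,m$. Take distinct states $i,j,\theta$ and a row $l\ge3$. Let $\sigma$ send $\theta$ to row $1$ or row $2$, and every other state to $l$. By Lemma~\ref{continue}, $u^{12}_{ij}$ has zero derivative along $p-E_\sigma$. Subtracting the two choices of $\sigma(\theta)$ shows that $u^{12}_{ij}$ does not depend on $r_\theta$. It is therefore a function of $(r_i,r_j,Q)$.

When rows $1$ and $2$ are proportional, the experiment is a garbling of every other with the same $Q$, so it minimizes $c$ among them. Hence $u^{12}_{ij}=0$ when $r_i=r_j$. In the identity $u^{12}_{ij}=u^{12}_{i\theta}+u^{12}_{\theta j}$, set $r_\theta=r_j$ and then $r_\theta=r_i$. This shows that all pairs of states share the same function, and that
\[
u^{12}_{ij}=A(r_i,Q)-A(r_j,Q)\quad\text{for some }A\text{ with }A(0,Q)=0.
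\]
The direction $p-E_\sigma$ fixes $r_i$ and $r_j$, and moves $Q$ along $Q-v_{l\theta}$, where $v_{l\theta}$ has $\pi-\pi(\theta)e_\theta$ in row $l$ and zeros elsewhere. The $v_{l\theta}$ form a basis. So do the $Q-v_{l\theta}$, unless $Q$ lies on the hyperplane through the $v_{l\theta}$. By continuity $A$ does not depend on $Q$.

Permuting rows shows that the same $A$ serves for each pair of rows. Since $u^{12}_{ij}+u^{23}_{ij}+u^{31}_{ij}=0$, and columns $i$ and $j$ vary independently, $A(r)+A(r')+A(-r-r')$ is constant. Differentiating gives $A(r)=\kappa r$. Thus $c-\kappa I$ has zero derivative along every rectangle. It vanishes at the uninformative experiment with the same marginals, so $c=\kappa I$ on $m$ decisions, and $\kappa>0$ by nonsingularity.

If $|D|\le n$, take $m=|D|$. If $|D|>n$, we have $c=\kappa I$ on experiments using at most $n$ decisions. No $m>n$ is nonsingular, because the Hessian of $I$ is singular on $T$ when the rows are dependent. By Lemma~\ref{continue}(i), under both $c$ and $\kappa I$ the best response to almost every contract uses at most $n$ decisions. The two costs therefore have the same value function $V$, and each equals its convex conjugate.

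\step{Step 4: in (b), the gradients of $c$ and $I$ are proportional on rectangles}
Let $m=|D|$. Suppose rectangles $\psi,\psi'$ lie in a $2\times3$ or $3\times2$ block of cells. We claim that locally $u_\psi/u_{\psi'}$ depends only on the entries in the block. Take two cells $(d,\theta)$ and $(d',\theta)$ outside it. Since $m,n\ge4$, we can define $\sigma$ on the states other than $\theta$ so that it avoids the block and takes exactly two values. Apply Lemma~\ref{continue}(ii) with $\sigma(\theta)=d$ and with $\sigma(\theta)=d'$, and subtract. The ratio is unchanged by moving mass between the two cells, which proves the claim.

Now fix three rows and three states, each labeled $1,2,3$. With indices modulo three, put $U_{di}=u^{d+1,d+2}_{i+1,i+2}$. Let $\Lambda_{di}$ be the same derivative of $I$, which is the logarithm of a cross ratio. The rows and columns of $U$ and of $\Lambda$ sum to zero. Choose a positive experiment at which rows $1$ and $2$ are proportional and all $U_{1i}\ne0$. One is obtained by splitting a row of a generic experiment on $m-1$ decisions, as $m-1$ is nonsingular.

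Near this point vary the nine entries $x_{di}=p(d,i)$, letting row $4$ absorb the changes. No $u_\psi$ vanishes on an open set of experiments, so by the claim the $U_{di}$ are nonzero for a dense set of values of these entries. There the claim gives, for all $d'$ and $j$,
\[
\partial_{di}\log|U_{dj}|=\partial_{di}\log|U_{di}|=\partial_{di}\log|U_{d'i}|.
\]
Call the common value $\Omega_{di}$. Taking $d'=1$ shows that it is smooth near the chosen point. Also
\[
\partial_{d'j}\Omega_{di}=\partial_{d'j}\partial_{di}\log|U_{dj}|=\partial_{di}\Omega_{d'j}.
\]
So $\Omega$ is the gradient of a function $\omega$, and $F_{di}=e^{-\omega}U_{di}$ depends on neither row $d$ nor column $i$.

Since $F_{33}=-F_{31}-F_{32}=-F_{13}-F_{23}$, all mixed second derivatives of $F_{33}$ vanish. It is thus a sum of functions of its four variables. It vanishes when $\Lambda_{33}=0$, because rows $1$ and $2$ can then be made proportional without changing $U_{33}/U_{13}$. In the variables $\log x_{di}$, the set $\{\Lambda_{33}=0\}$ is a hyperplane. On it the four partial derivatives of $F_{33}$ agree up to fixed signs, while any two variables move independently. So these derivatives are constant, and $F_{33}$ is a constant multiple of $\Lambda_{33}$. The same holds for $F_{31}$ and $F_{32}$, and the constants agree because the three sum to zero.

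Hence $U_{31}\Lambda_{32}=U_{32}\Lambda_{31}$. By the claim and analyticity, this holds at all positive experiments. The rows and states were arbitrary, so at a generic experiment the ratio of the derivatives of $c$ and $I$ along a rectangle depends only on its pair of rows. It does not depend on that pair either: $u^{12}+u^{23}+u^{31}=0$, the same identity holds for $I$, and two of the three vectors for $I$ are generically independent.

\step{Step 5: necessity in (b)}
Fix a positive marginal $q$ on $D$, and consider the experiments with this marginal. Among them $I$ is strictly convex with its minimum at $q\otimes\pi$, so its small level sets are connected smooth hypersurfaces. By Step~4, $c$ is constant on each. Along any ray from $q\otimes\pi$, $c$ is an analytic function of $I>0$. These functions agree near zero, and hence wherever they are defined. So $c=\Phi_q(I)$.

If $q$ and $q'$ differ in only two coordinates, the same slightly informative experiments on $m-1$ decisions can be split to have either marginal. So $\Phi_q=\Phi_{q'}$ near zero. Any two marginals are joined by finitely many such steps, and thus $c=\Phi(I)$ for one analytic function $\Phi$.

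A generic $p$ has a positive definite Hessian, a pattern $\sigma$, and a rectangle $\psi\in C_\sigma$ with $u_\psi\ne0$. By \eqref{gammaI}, $\psi\cdot\nabla^2I\,(p-E_\sigma)=0$, so
\[
\Gamma_{\sigma,\psi}/u_\psi=\Phi''\,\bigl(\nabla c\cdot(p-E_\sigma)\bigr)/\Phi'^2.
\]
The left side is nonnegative by Lemma~\ref{realize}, and $\nabla c\cdot(p-E_\sigma)>0$ by the definition of a pattern. Hence $\Phi$ is convex. It is nonnegative, analytic and not identically zero, with $\Phi(0)=0$, so it is strictly increasing.
\end{proof}

\section{Two state, three decision example}\label{example}

Fix a utility level $r$. A \emph{solution} is a feasible profile that is best for the principal among those giving the agent at least $r$.

\begin{prop}\label{capacity}
For every $\varepsilon>0$ there are a problem with two states, three decisions, positive output and $c=I$, a level $r$, and capacities $k_1<k_2$, with these properties.
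\begin{itemize}
\item[(i)] At both capacities every solution gives the agent exactly $r$, and so is Pareto optimal.
\item[(ii)] Every decomposition of a solution as in Proposition~\ref{main} has $\hat b=b$. It has $\alpha=1$ at $k_1$ and $\alpha<\varepsilon$ at $k_2$.
\item[(iii)] For no $\alpha'\in[0,1]$ does a solution at $k_2$ remain a solution when the capacity constraint is removed and the principal's payoff is changed to $(\alpha'y-b)\cdot p$.
\end{itemize}
\end{prop}

Part (iii) contradicts Proposition~2 of \citet{CR} and Theorem~1 of \citet{Clark}. The idea is that the agent's rent is enough to make him search for conclusive evidence of one state, but not of both. Extra capacity makes the principal switch to a search that has a high return to capacity, and a small piece rate then suffices to exhaust it.

\begin{proof}
The states are $0$ and $1$. A safe decision $s$ yields $Y$. Each risky decision $d\in\{0,1\}$ yields $Y+a_d$ in state $d$ and $Y-L_d$ in the other state $\bar d$. Set
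\[
L_d=\exp(2M/\pi(\bar d)),\qquad r=3M,\qquad Y=L_0+L_1+M^2.
\]
We first let $M\to\infty$, with $\pi$, $a_0,a_1>0$ and $k$ fixed. Solutions exist by compactness.

\step{Step 1: the limiting problem}
Let $p$ be positive on its used decisions, with $I(p)\le k$, and let $\ell(\theta)$ be the least posterior probability of $\theta$. On the used decisions, a feasible contract inducing $p$ equals $t\log[p(\theta|d)/\ell(\theta)]$, for some $t\ge1$, plus a nonnegative function of the state. So the agent receives at least
\[
R(p)=\sum_\theta\pi(\theta)\log[\pi(\theta)/\ell(\theta)].
\]
Taking $t=1$ and adding a constant gives him exactly $\max\{R(p),r\}$. Any nonnegative contract satisfies $\pi(\theta)b(d,\theta)\le V(b)$, so the upper limits are slack when $V(b)=O(M)$. A solution therefore maximizes $W(p)-\max\{R(p),r\}$, since any $p$ that does as well as the safe decision has $R(p)\le r+O(1)$.

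If a solution uses the risky decision $d$, then $p(\bar d|d)\le a_d/L_d$. Otherwise merging $d$ into $s$ would raise output without raising $I$ or $R$. State $\bar d$ then contributes at least $2M-O(1)$ to $R$. So at most one risky decision $d$ is used.

Put $q=p(d,d)$ and $e=p(d,\bar d)$. Then $e\to0$, and the objective exceeds $Y-r$ by $a_dq-L_de-I(p)-\max\{R(p)-r,0\}$. Uniformly in $q$, we have $I(p)=J_d(q)+o(1)$, where
\[
J_d(q)=\int_0^q\log\frac{1-x}{\pi(d)-x}\,dx.
\]
Conversely, for fixed $q\in(0,\pi(d))$ with $J_d(q)<k$, the choice $e=L_d^{-5/4}$ respects capacity, has $L_de\to0$, and has $R=5M/2+O(1)<r$. So solutions approach those of
\begin{equation}\label{limit}
\max_{d,q}\ a_dq-J_d(q)\quad\text{subject to }J_d(q)\le k.
\end{equation}
Suppose \eqref{limit} has a unique solution $(d,q^*)$, with $0<q^*<\pi(d)$. Then for large $M$ all solutions use $d$ and $s$, with $q\to q^*$ and $L_de\to0$.

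Raising $e$ lowers $I$. Per unit of $\log e$, it lowers output by $L_de\to0$ and lowers $R$ by $\pi(\bar d)+o(1)$. So $R>r$ is impossible at a solution, which proves (i).

\step{Step 2: the piece rate}
The multiplier $\lambda$ can be nonzero only at $(s,d)$ and $(d,\bar d)$, where it equals $\eta\pi(d)$ and $\eta\pi(\bar d)$. Subtract the two rows of \eqref{smooth}, using \eqref{gammaI} and $\hat b(d,\theta)-\hat b(s,\theta)=\log[p(\theta|d)/p(\theta|s)]$:
\begin{align*}
\alpha a_d+O(\eta)&=J_d'(q^*)+o(1),\\
\alpha L_d-\eta\pi(\bar d)/e+O(\eta)&=\hat b(s,\bar d)-\hat b(d,\bar d).
\end{align*}
The last difference is positive and $O(M)$. Positivity gives $\eta=O(L_de)\to0$, so
\[
\alpha\to J_d'(q^*)/a_d>0.
\]
If $\eta$ were zero we would have $\alpha L_d=O(M)$, which is false. So $\eta>0$ and $\hat b=b$.

\step{Step 3: the parameters}
Choose $g>\max\{2,1/\varepsilon\}$, and then $A\ge2g$ with $A-1-\log A>2(g-1)\log A$. For small $\delta$, set
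\[
\pi(1)=\delta,\quad a_0=A\delta,\quad a_1=g\log(1/\delta),\quad k_1=2\delta\log A,\quad k_2=A\delta.
\]
As $\delta\to0$, $J_0(q)/\delta\to-\log(1-q)$. The unconstrained optimum for $d=0$ has $q\to1-1/A$, cost $\delta(\log A+o(1))<k_1$, and value $\delta(A-1-\log A+o(1))$.

For $d=1$, the bound $J_1'\ge\log(1/\delta)$ forces $q=o(\delta)$ at either capacity. On this range $J_1'=\log(1/\delta)+o(1)$. So capacity binds, the value is $(g-1)k+o(\delta)$, and $J_1'/a_1\to1/g$.

Thus \eqref{limit} uniquely selects $d=0$, with slack capacity, at $k_1$. It uniquely selects $d=1$ at $k_2$. Taking $\delta$ small and then $M$ large proves (ii).

For (iii), measure the principal's scaled payoff in excess of $\alpha'Y-r$, in units of $\delta$. In the limit a solution at $k_2$ gives $(\alpha'g-1)A$. Without the capacity constraint, and still giving the agent $r$, she can obtain $0$ with the safe decision, $2(\alpha'g-1)A$ with $d=1$ and twice the information, or $\alpha'A/2-\log2$ with $d=0$ and $q=1/2$. These are strictly better when $\alpha'g<1$, $\alpha'g>1$ and $\alpha'g=1$ respectively. By compactness the margin is uniform in $\alpha'\in[0,1]$.
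\end{proof}

\section{Discussion}

\subsection{Cells with zero output}

Condition (Z) cannot be deleted from Proposition~\ref{main}, even at a positive experiment where the cost is smooth. Take three equally likely states $0,1,2$, decisions $1,2$, $k=\infty$, and the posterior separable cost with
\[
h(x)=\max\left\{x_1+\frac{(x_1-2x_2)^2}{4(x_0+x_1+x_2)},\ x_2+\frac{(x_2-2x_1)^2}{4(x_1+x_2)}\right\}.
\]
Use coordinates $s=p(1,0)$ and $v=(p(1,1),p(2,2))$. For $v$ near $v^0=(2/9,2/9)$ and all $s\in[0,1/3]$, the cost is a constant plus
\[
v_1+v_2+\frac{(v_1+2v_2-2/3)^2}{4(s+1/3+v_1-v_2)}+\frac{(2v_1+v_2-2/3)^2}{4(1/3-v_1+v_2)}.
\]
At $(s,v^0)$ the Hessian has a zero row for $s$. Its block $H_s$ for $v$ is positive definite, and $H_sv^0=(1,2)/(1+3s)+(2,1)$.

Let output be zero in state $0$, let $y(1,2)=y(2,1)=1$, and let
\[
(y(1,1),y(2,2))=(2,2)+\varepsilon H_{1/3}v^0.
\]
Let $b$ pay one in cells $(1,1)$ and $(2,2)$, and zero elsewhere.

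Feasible contracts pay nothing in state $0$, so the agent faces the cost $\bar c(v)=\min_sc(s,v)$, which equals $c(1/3,v)$ near $v^0$. Inducing such a $v$ leaves him at least $R(v)=v\cdot\nabla\bar c(v)-\bar c(v)$, and $b$ attains this bound at $v^0$. For small $\varepsilon$, $W-\varepsilon R$ is strictly concave on a fixed ball about its critical point $v^0$. Outside that ball welfare is lower by a fixed amount, and $V\ge0$. So $(b,(s,v^0))$ maximizes $W-\varepsilon V$, and is Pareto optimal, for every $s$.

At $s=1/6$, equation \eqref{smooth} would require $\varepsilon H_{1/3}v^0=\eta H_{1/6}v^0$. That is $\varepsilon(5/2,2)=\eta(8/3,7/3)$, which has no solution.

\subsection{What is not settled}

The conditions of Proposition~\ref{main} are necessary. The principal's problem is not convex, and we do not claim that they are sufficient. Proposition~\ref{iff} leaves open smooth costs that are neither regular posterior separable nor analytic. With a free piece rate, it also leaves open costs that are not analytic and problems outside the range $4\le|D|\le n$.

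\section{Conclusion}

When output is positive, convexity of the cost is enough for every Pareto optimal contract to decompose into a piece rate, a state-dependent transfer and a distortion. Under mutual information the distortion is a fair premium charged on each decision, and within two broad classes of costs no other cost makes it depend on the decision alone. Capacity enters only through the piece rate, but it can move that rate in either direction, because it also changes what the agent is hired to learn.

\appendix
\section{Results used in the proofs}

Let $C$ be a closed subset of a Euclidean space. A vector $v$ is a \emph{regular normal} at $x\in C$ if $v\cdot(x'-x)\le o(\|x'-x\|)$ for $x'\in C$. The \emph{normal cone} $N_C(x)$ consists of the limits of regular normals at points of $C$ tending to $x$. Normals transform like gradients under $C^1$ changes of coordinates, and the normal cone of a product is the product of the normal cones \citep[6.7 and 6.41]{RW}.

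\begin{thm}\label{FJ}
\textup{\citep[from 6.12 and 6.14]{RW}}
Let $x$ maximize $f_0$ over a closed set $C$ subject to finitely many constraints $f_i\ge0$ or $f_i=0$, all functions being $C^1$. Then there are multipliers $\mu_i$, not all zero, with $\sum_{i\ge0}\mu_i\nabla f_i(x)\in N_C(x)$. Here $\mu_0\ge0$, and for each inequality $\mu_i\ge0$ and $\mu_if_i(x)=0$.
\end{thm}

\begin{thm}\label{PR}
\textup{\citep[Theorem 2.1]{PR}}
Let $G$ be the graph of a maximal monotone map, such as the subdifferential of a proper lower semicontinuous convex function. If $(z,-\phi)$ is normal to $G$ at one of its points, then $z\cdot\phi\ge0$.
\end{thm}

\begin{thm}\label{Moreau}
\textup{\citep[2.26]{RW}}
If $c$ is proper, lower semicontinuous and convex, then $c_1(x)=\min_p\{c(p)+\frac12\|x-p\|^2\}$ is $C^1$. If $b\in\partial c(p)$, the minimum for $x=p+b$ is attained at $p$, and $\nabla c_1(p+b)=b$.
\end{thm}

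\begin{thm}\label{Alex}
\textup{(Alexandrov; see \citealp[Chapter 13]{RW})}
A finite convex function on a Euclidean space has a second-order Taylor expansion at almost every point.
\end{thm}

\end{document}
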